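\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\titlelabel{\thetitle.\quad}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bbar}{\overline{\mathbf{B}}}
\newcommand{\DG}{\mathbf{G}}
\newcommand{\Psq}{\mathbf{P}^{\square}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textsc{Doeblin Trees, Slice by Slice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
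\maketitle

\begin{abstract}
The bridge graph of a stochastic recursion on a countable state space is the
union of the trajectories that leave a fixed positive recurrent state, at all
times, under a common noise. Baccelli, Haji-Mirsadeghi, and Murphy proved that
a size-biased choice of root makes it a unimodular network, and deduced that
each of its components carries exactly one bi-recurrent path. Both results are
given short proofs here by reading the graph as a stationary sequence of finite
slices. The two proofs cite no outside theorem and do not need ergodicity. The
second does not use unimodularity at all.
\end{abstract}

\tableofcontents

\section{Introduction}

Coupling from the past, due to Propp and Wilson~\cite{PW}, runs a Markov chain
from every state and every starting time with one source of randomness, so that
trajectories stay together once they meet. The same coupling is available for
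the stochastically recursive sequences of Borovkov and Foss~\cite{BF}, whose
noise is only stationary. Drawing all of the trajectories at once produces a
random forest, the \defn{Doeblin graph}. Keeping those that leave one positive
recurrent state produces the \defn{bridge graph}.

These graphs were introduced by Baccelli, Haji-Mirsadeghi, and
Murphy~\cite{BHM}. Their main theorem \cite[Theorem~4.1]{BHM} states that the
bridge graph, suitably marked and rooted, is unimodular in the sense of Aldous
and Lyons~\cite{AL}. Its principal application is that each component contains a
unique bi-infinite path, and that this path is \defn{bi-recurrent}: it returns
to the chosen state infinitely often in both directions of time. When the graph
is connected, the path is a stationary solution of the recursion. The null
recurrent case was taken up later in~\cite{BHKn}, and the bi-infinite paths of
the Markov case were studied as a random attractor in~\cite{CEO}.

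In this paper, the main theorem and its application are both derived from one
fact: the vertices of the bridge graph at a given time form a finite set, and
these sets form a stationary sequence.

For the main theorem, the proof in~\cite{BHM} rests on a mass transport
principle for $\Z$, a transport that bounds the number of vertices at each time,
a general coding of subgraphs with its own measurability lemma, and a corollary
adapting that lemma to the bridge graph (Lemma~2.12, Proposition~2.13,
Lemma~3.3, and Corollary~3.5 there). A union bound and a continuity observation
replace all four, and the complete proof takes three short paragraphs. The last
paragraph is a shift of time. It is the calculation of~\cite{BHM} in a more
compact form, so the saving for this theorem lies in the preparation and not in
that step.

For the application, the method changes. The route in~\cite{BHM} passes from
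unimodularity through the foil classification theorem and the no infinite/finite
inclusion lemma of~\cite{BHKe}, and then transfers the conclusions back from the
size-biased law. All of this is replaced by the fact that a decreasing sequence
of finite sets is eventually constant, used as in the backward schemes of
queueing theory~\cite{Lisek,Moyal}.

Sections~\ref{sec:doeblin} and~\ref{sec:networks} contain only definitions.
Section~\ref{sec:unimodular} proves the main theorem, and
Section~\ref{sec:paths} constructs the bi-recurrent paths.
Section~\ref{sec:markov} specializes to Markov chains, including the equivalence
between stationarity and bi-recurrence. Section~\ref{sec:weaker} records the
weaker hypotheses under which the proofs still apply. The origin of each
ingredient is discussed in Section~\ref{sec:comments}. Statement numbers
from~\cite{BHM} and~\cite{Moyal} refer to the arXiv versions.

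\section{The Doeblin Graph}\label{sec:doeblin}

\subsection{Definition}

Let $S$ be a countable set of states, $\Xi$ a complete separable metric space,
and $h:S\times\Xi\to S$ a measurable map. Let $\xi=(\xi_t)_{t\in\Z}$ be a
stationary sequence in $\Xi$, called the \defn{driving sequence}. It need not be
ergodic. The \defn{follow map} on $\Z\times S$ is
\[
    f(t,x) := (t+1,h(x,\xi_t)),
\]
and the \defn{Doeblin graph} $\DG$ has vertex set $\Z\times S$ and an edge from
each $v$ to $f(v)$. The vertex $(t,x)$ has \defn{time} $t$ and \defn{state} $x$.
Replacing $\xi$ by $(\xi_{t+r})_{t\in\Z}$ translates $\DG$ by $-r$ in time and
leaves its law unchanged. This is what ``by stationarity'' means below.

Paths always follow the edges forwards. The \defn{path from $v$} is
$(f^k(v))_{k\geq0}$. Two vertices lie in the same component of $\DG$ exactly
when the paths from them meet, because meeting is an equivalence relation that
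holds across every edge. A \defn{bi-infinite path} is a sequence
$(v_t)_{t\in\Z}$ with $v_t$ at time $t$ and $v_{t+1}=f(v_t)$. It is
\defn{bi-recurrent for $y$} if the set of times at which it is in state $y$ is
unbounded above and below.

\subsection{Bridge Graphs}

The \defn{time until return} to $x$ from $(t,x)$ is
\[
    \sigma_t(x) := \inf\{k\geq1 : f^k(t,x)=(t+k,x)\}.
\]
The state $x$ is \defn{recurrent} if $\sigma_0(x)<\infty$ a.s., and
\defn{positive recurrent} if $\E[\sigma_0(x)]<\infty$. If $x$ is recurrent, then
a.s.\ every $\sigma_t(x)$ is finite, so any path that visits $x$ goes on to
visit it infinitely often.

\begin{assumption}\label{ass:pos}
A positive recurrent state $x^*$ is given, and $\sigma_t:=\sigma_t(x^*)$.
\end{assumption}

The \defn{bridge graph} $\B$ is the union of the paths from the vertices
$(t,x^*)$, $t\in\Z$. Its \defn{slice} at time $t$ is its set of vertices at that
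time,
\[
    V_t := \{f^k(t-k,x^*) : k\geq0\}.
\]
One has $(t,x^*)\in V_t$ and $f(V_t)\subseteq V_{t+1}$. Since paths never leave
$\B$, its components are also described by the meeting of paths.

Let $\Bbar$ be obtained from $\B$ by adding the \defn{spine}, that is, every
missing edge from $(t,x^*)$ to $(t+1,x^*)$. Each vertex lies on a path from the
spine, so $\Bbar$ is connected. In both $\B$ and $\Bbar$, the vertex $(t,y)$
carries the mark $(y,\xi_t)$, and each edge is marked with its direction. The
marks do not record the time $t$ itself.

\section{Random Networks}\label{sec:networks}

The terminology is that of~\cite{AL}. A \defn{network} is a connected, locally
finite graph whose vertices and half-edges have marks in a fixed complete
separable metric space. Write $[\Gamma,o]$ and $[\Gamma,o,v]$ for the
isomorphism classes of a network with one or two roots, and $\mathcal{G}_*$ and
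$\mathcal{G}_{**}$ for the spaces of such classes. They carry the \defn{local
topology} and its Borel $\sigma$-algebra. In this topology, a sequence converges
if, for every large $r$, its balls of radius $r$ about the first root are
eventually isomorphic to that of the limit, through graph isomorphisms that
respect the roots and along which the marks converge.

A probability measure $\mu$ on $\mathcal{G}_*$ is \defn{unimodular} if, for
every measurable $g:\mathcal{G}_{**}\to[0,\infty)$,
\begin{equation}\label{eq:mtp}
    \int\sum_{v\in V(\Gamma)} g[\Gamma,o,v]\,\mu(d[\Gamma,o])
    = \int\sum_{v\in V(\Gamma)} g[\Gamma,v,o]\,\mu(d[\Gamma,o]).
\end{equation}
Nothing about networks beyond these definitions will be needed.

\section{Unimodularizability and Bi-recurrence}

\subsection{Unimodularizability of the Bridge Graph}\label{sec:unimodular}

The following is \cite[Theorem~4.1]{BHM}, together with the facts needed for its
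statement to make sense.

\begin{theorem}\label{thm:main}
One has $1\leq\E[\#V_0]\leq\E[\sigma_0]<\infty$, and
\begin{equation}\label{eq:law}
    \Psq(A) := \frac{1}{\E[\#V_0]}\,
    \E\sum_{u\in V_0}1_{\{[\Bbar,u]\in A\}}
\end{equation}
defines a unimodular probability measure on $\mathcal{G}_*$. If $\B$ is a.s.\
connected, the same holds with $\B$ in place of $\Bbar$.
\end{theorem}

\begin{proof}
Write a vertex of $V_0$ as $f^k(-k,x^*)$ with $k\geq0$ least. Then
$\sigma_{-k}>k$, since a return to $x^*$ by time $0$ would give a smaller $k$.
Hence
\[
    \E[\#V_0] \leq \sum_{k\geq0}\P(\sigma_{-k}>k)
    = \sum_{k\geq0}\P(\sigma_0>k) = \E[\sigma_0].
\]
So a.s.\ all slices are finite. Edges join consecutive slices, so $\Bbar$ is a
network.

Let $\varphi_t$ be the restriction of $h(\cdot,\xi_t)$ to the states occurring
in $V_t$. It is a random element of a countable discrete set, namely the maps
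from finite subsets of $S$ into $S$. The ball of radius $r$ about a vertex at
time $s$ takes its shape from $\varphi_{s-r},\dots,\varphi_{s+r}$ and its marks
from $\xi_{s-r},\dots,\xi_{s+r}$. Thus, on the event that given points
$u,v\in\Z\times S$ are vertices of $\B$, the classes $[\Bbar,u]$ and
$[\Bbar,u,v]$ are continuous functions of $(\varphi_t,\xi_t)_{t\in\Z}$ for the
product topology, and so are measurable.

Given $g$, put $m(s,t):=\E\sum_{u\in V_s}\sum_{v\in V_t}g[\Bbar,u,v]$. After
multiplication by $\E[\#V_0]$, the two sides of~\eqref{eq:mtp} for $\mu=\Psq$
are $\sum_t m(0,t)$ and $\sum_t m(t,0)$. A translation in time is an isomorphism
of networks, so $m(0,t)=m(-t,0)$ by stationarity, and the two sums agree. The
spine served only to make the graph connected, which gives the last claim.
\end{proof}

\subsection{Bi-recurrent Paths}\label{sec:paths}

The next result contains \cite[Proposition~4.6]{BHM}. From
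Theorem~\ref{thm:main} it uses only that the slices are finite.

\begin{theorem}\label{thm:paths}
The following hold almost surely.
\begin{enumerate}
    \item\label{it:one} Each component of $\B$ contains exactly one bi-infinite
    path, and the number of components is at most $\min_t\#V_t$.
    \item\label{it:rec} Each of these paths visits $x^*$, and is bi-recurrent
    for every state that it visits.
    \item\label{it:only} No other bi-infinite path of $\DG$ visits $x^*$ at
    arbitrarily negative times.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $f^k(V_{t-k})\subseteq V_t$ are finite, nonempty, and decreasing in
$k$. For all large $k$ they therefore equal
\[
    I_t := \bigcap_{k\geq0}f^k(V_{t-k}).
\]
Taking $k$ large enough for both $t$ and $t+1$ shows that $f(I_t)=I_{t+1}$. Thus
$\#I_{t+1}\leq\#I_t$. These two random variables have the same law, so they are
a.s.\ equal, and $f:I_t\to I_{t+1}$ is a bijection for every $t$. It follows
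that $I:=\bigcup_t I_t$ consists of $n:=\#I_0\leq\min_t\#V_t$ disjoint
bi-infinite paths. As they never meet, they lie in different components.

Any bi-infinite path $(v_t)$ of $\B$ is one of these, because
$v_t=f^k(v_{t-k})$ for all $k$ puts $v_t$ in $I_t$. Moreover, by stationarity,
\[
    \P\big(f^k(V_t)=I_{t+k}\big) = \P\big(f^k(V_{-k})=I_0\big) \to 1,
    \qquad k\to\infty.
\]
So a.s.\ the path from every vertex of $\B$ enters $I$, and there are no further
components. This proves~\ref{it:one}.

Fix $y\in S$, and let $T$ be the set of times at which one of the $n$ paths
makes its first or its last visit to $y$. This is a stationary random subset of
$\Z$ with at most $2n$ elements. The events $\{T\neq\emptyset,\ \max T=t\}$ for
$t\in\Z$ are disjoint and equally likely, hence null, so $T$ is a.s.\ empty.
Thus a path that visits $y$ is bi-recurrent for $y$. Each of the $n$ paths does
visit $x^*$: from time $0$ on it coincides with the path from some $(s,x^*)$,
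which returns to $x^*$ infinitely often. This proves~\ref{it:rec}.

Finally, a bi-infinite path that visits $x^*$ at arbitrarily negative times lies
in $\B$, so~\ref{it:only} follows from~\ref{it:one}.
\end{proof}

If $\xi$ is ergodic, then $n$ is a.s.\ constant, and the bound in~\ref{it:one}
gives \cite[Corollary~4.8]{BHM}. The connected case,
\cite[Corollary~4.7]{BHM}, is read off from the formula for $I_t$.

\begin{corollary}\label{cor:tree}
Suppose $\DG$ is a.s.\ connected. Then a.s.\ it has a unique path
$(t,\beta_t)_{t\in\Z}$ that is bi-recurrent for $x^*$, and this path is
bi-recurrent for every recurrent state. There is a measurable function $b$ such
that $\beta_t=b(\xi_{t-1},\xi_{t-2},\dots)$ a.s.\ for all $t$. In particular,
$(\beta_t)_{t\in\Z}$ is shift-covariant and stationary.
\end{corollary}

\begin{proof}
All paths meet, so $n=1$ and $I_t=\{(t,\beta_t)\}$. Uniqueness is
Theorem~\ref{thm:paths}\ref{it:only}. The definition of $I_t$ involves only
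$\xi_{t-1},\xi_{t-2},\dots$, and in the same way for each $t$, which provides
$b$. If $y$ is recurrent, the path from $(0,y)$ visits $y$ infinitely often and
merges with $(t,\beta_t)_{t\in\Z}$. The latter therefore visits $y$, and
Theorem~\ref{thm:paths}\ref{it:rec} applies.
\end{proof}

\subsection{The Markov Case}\label{sec:markov}

When $\xi$ is i.i.d., the states along the path from a fixed vertex form a
Markov chain with transition matrix $P(x,y):=\P(h(x,\xi_0)=y)$. Three textbook
facts about an irreducible matrix $P$ with a positive recurrent state are used
in this section \cite[Chapter~1]{Norris}. Every state is positive recurrent, and
there is a unique invariant distribution $\pi$. From any initial law, the chain
a.s.\ visits every state infinitely often. If $P$ is also aperiodic, then
$P^k(x,y)\to\pi(y)$ for all $x,y$.

The first statement contains \cite[Proposition~2.6]{BHM}.

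\begin{corollary}\label{cor:markov}
Suppose $\xi$ is i.i.d.\ and $P$ is irreducible. Almost surely, each component
of $\DG$ contains exactly one path that is bi-recurrent for all states, and
every other bi-infinite path visits each state only finitely often before time
$0$. If $\DG$ is a.s.\ connected, then $(\beta_t)_{t\in\Z}$ is a Markov chain
with transition matrix $P$, and $\beta_t\sim\pi$ for all $t$.
\end{corollary}

\begin{proof}
Almost surely, the path from every vertex visits every state. So each component
of $\DG$ meets $\B$ and contains exactly one of the $n$ paths of
Theorem~\ref{thm:paths}, and these are bi-recurrent for all states. Now consider
a bi-infinite path that visits some $y$ at arbitrarily negative times. By
Theorem~\ref{thm:paths} with $y$ in the role of $x^*$, it is bi-recurrent for
every state it visits, including $x^*$. Hence it is one of the $n$ paths.

In the connected case, $\beta_{t+1}=h(\beta_t,\xi_t)$, and $\xi_t$ is
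independent of $(\beta_s)_{s\leq t}$ by Corollary~\ref{cor:tree}. So
$(\beta_t)$ is a Markov chain with matrix $P$. Being stationary, it has marginal
$\pi$.
\end{proof}

The second statement is \cite[Theorem~4.10]{BHM}. It is obtained there by
embedding the chain in a Doeblin graph, but no graph is required.

\begin{theorem}\label{thm:chain}
Let $(X_t)_{t\in\Z}$ be a Markov chain whose transition matrix $P$ is
irreducible, aperiodic, and positive recurrent. If it is stationary, then it is
a.s.\ bi-recurrent for every state. If it is a.s.\ bi-recurrent for some state
$x$, then it is stationary.
\end{theorem}

\begin{proof}
The chain visits every state. If it is stationary, then a.s.\ it has no first or
last visit to any state, by the argument applied to $T$ above.

Conversely, let $\tau_j:=\min\{s\geq-j:X_s=x\}$. Bi-recurrence gives
$\tau_j\to-\infty$ a.s.\ as $j\to\infty$. The event $\{\tau_j=s\}$ depends only
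on $X_{-j},\dots,X_s$ and implies $X_s=x$, so the Markov property gives
\[
    \P(X_t=y,\ \tau_j\leq t)
    = \E\big[P^{\,t-\tau_j}(x,y)\,1_{\{\tau_j\leq t\}}\big].
\]
Letting $j\to\infty$, dominated convergence yields $\P(X_t=y)=\pi(y)$ for all
$t$ and $y$. Hence the chain is stationary.
\end{proof}

\subsection{Weaker Hypotheses}\label{sec:weaker}

Assumption~\ref{ass:pos} is dropped in this section. In
Theorem~\ref{thm:main} it served only to make $\E[\#V_0]$ finite, and this mean
can be computed exactly. Let $L_t\leq\sigma_t$ be the least $k\geq1$ such that
$f^k(t,x^*)$ lies on the path from $(s,x^*)$ for some $s>t$, with $L_t=\infty$
if there is none. An integer $k$ is the least index of a vertex of $V_0$, in the
sense of the proof of Theorem~\ref{thm:main}, exactly when $L_{-k}>k$. Therefore
\[
    \E[\#V_0] = \sum_{k\geq0}\P(L_{-k}>k) = \E[L_0].
\]
So~\eqref{eq:law} makes sense if and only if $\E[L_0]<\infty$, and it is then
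unimodular. The proof of Theorem~\ref{thm:paths} needs less: it suffices that
$x^*$ be recurrent and $V_0$ be a.s.\ finite. Both extensions cover new cases.

\begin{example}
Let $\xi\in\{0,1\}^\Z$ be the indicator of a stationary renewal process whose
gaps have finite mean and infinite variance. The distance from a fixed time to
the next renewal, or to the previous one, is then a.s.\ finite with infinite
mean. Take $x^*=0$.

If $S=\{0,1\}$ and $h(x,z)=1-z$, then $\E[\sigma_0]=\infty$ but $\#V_0\leq2$, so
\eqref{eq:law} is still unimodular.

If $S=\N$, $h(x,1)=0$, and $h(x,0)=x+1$, then $0$ is recurrent and
$\#V_0=\min\{k\geq1:\xi_{-k}=1\}$ is finite with infinite mean. The conclusions
of Theorem~\ref{thm:paths} hold, although $\Psq$ is not defined.
\end{example}

\section{Bibliographical Comments}\label{sec:comments}

The objects studied here, and the results of Sections~\ref{sec:unimodular}
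to~\ref{sec:markov} for ergodic $\xi$, are due to~\cite{BHM}. Several steps also
have counterparts there. Indexing a vertex by a departure from $x^*$ with no
intervening return underlies their Proposition~2.13. The time shift is the
calculation in their Theorem~4.1, and the grouping of mass by slices appears at
the end of their appendix. The exclusion of first and last visits by
stationarity is their Proposition~4.9. Biasing and re-rooting an enlargement of
a unimodular network, here the spine, is a general device; see~\cite{AL} and
Khezeli~\cite{Khezeli}.

The sets $I_t$ come from the backward scheme of Loynes~\cite{Loynes}, in the
set-valued form used for non-monotone recursions. The closest source is
Moyal~\cite[Lemmas~1 and~2]{Moyal}, who shows for ergodic noise that the
recursion acts bijectively on such a limit set whenever it is finite and
nonempty. He traces the argument to Flipo and Neveu; see also
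Lisek~\cite{Lisek}. The first paragraph of the proof of
Theorem~\ref{thm:paths} is that argument. What is added here is that the slices
of the bridge graph are an admissible starting family for it, and that this
accounts for all the components and all the bi-recurrent paths with no appeal
to~\cite{BHKe}.

For i.i.d.\ noise and an irreducible, positive recurrent matrix, Chemnitz,
Engel, and Olic\'on-M\'endez~\cite{CEO} obtain the same finite sets as a random
attractor. Their proof uses the correspondence between stationary distributions
and invariant Markov measures of random dynamical systems. The use of
stationarity to turn backward attraction into forward attraction is standard in
that theory and appears in their work.

Markov chains indexed by $\Z$ have long been studied through their entrance
laws; see Cox~\cite{Cox}. The proof of Theorem~\ref{thm:chain} is a routine
first-entrance argument, and no priority is claimed for it.

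\end{document}
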